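# A short proof of uniqueness and stability for the electroseismic inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and de Hoop proved that two internal data sets $LE_1, LE_2$ determine the coupling coefficient $L$ and the complex permittivity $\gamma$ in Maxwell's equations with variable permeability. We give a short proof that uses neither the $8\times8$ Dirac system nor the method of characteristics. The same argument gives Lipschitz stability on the whole domain from two measurements instead of six, without convexity and with one derivative less lost.

## 1. The result

### Setting

Fix an integer $d\ge3$, a number $0<\iota\le\frac12$ and a frequency $\omega>0$. Let $\Omega\subset\mathbb R^3$ be a bounded open set with $C^d$ boundary and outer normal $\nu$. The electric field with tangential boundary source $G$ solves

$$
\operatorname{curl}(\mu^{-1}\operatorname{curl}E)=\omega^2\gamma E\ \text{ in }\Omega,\qquad \nu\times E=\nu\times G\ \text{ on }\partial\Omega. \tag{1}
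$$

The functions $\mu>0$ and $\gamma\neq0$ are continuous on $\mathbb R^3$, their restrictions lie in $H^{d+5}(\Omega)$, and $\mu$ is known. Call $(L,\gamma)$ *admissible* if, in addition:

- $L\in C^{d+1}(\overline\Omega;\mathbb C)$ has no zeros;
- zero is not an eigenvalue of (1), so that (1) is uniquely solvable in $H(\operatorname{curl})$.

These are the hypotheses of [6], except that [6] asks for $H^{d+11/2+\iota}$ in place of $H^{d+5}$. The nonvanishing of $L$ is used throughout the proofs in [6]. Some such condition is necessary, since $L\equiv0$ gives no information; see the final remark.

Sources lie in the space $\mathcal G$ of tangential fields in $H^{d+3+\iota}(\partial\Omega)$. When the boundary is only $C^d$, this means the tangential traces of $H^{d+7/2+\iota}(\Omega)$, with the quotient norm.

Two sources $G=(G_1,G_2)$ produce the data $\Sigma=(\Sigma_1,\Sigma_2)=(LE_1,LE_2)$. As in [6], data are taken in $C^{d+1}(\overline\Omega)$. This regularity is automatic when the boundary is smooth (Lemma 4).

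Dot products are complex bilinear, and $e_1,e_2,e_3$ is the standard basis. Put $\theta=e_3+ie_2$. Fix any compact set $\Gamma\subset\partial\Omega$ that contains $\{\nu=e_3\}$ and on which $\nu\cdot\theta\ne0$. Call an open set $V\subset\Omega$ *accessible* if its points can be joined to $\Gamma$ by paths in $\overline V$ of uniformly bounded length. The set $\Omega$ itself is accessible, because each of its finitely many components has a highest point, where $\nu=e_3$.

**Theorem.** *Let $(L,\gamma)$ be admissible. There is a nonempty open set $\mathcal U\subset\mathcal G^2$, a neighbourhood of the traces of two complex geometrical optics (CGO) solutions, with the following property. Let $G\in\mathcal U$, and let $(\tilde L,\tilde\gamma)$ be admissible, with data $\tilde\Sigma$ and with $\tilde L=L$ on $\partial\Omega$. Then for $V=\Omega$, and for every other accessible $V$,*

$$
\|L-\tilde L\|_{C^{d}(\overline V)}+\|\gamma-\tilde\gamma\|_{C^{d-2}(\overline V)}\le C\,\|\Sigma-\tilde\Sigma\|_{C^{d+1}(\overline V)}. \tag{2}
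$$

*In particular, $\Sigma=\tilde\Sigma$ implies $(L,\gamma)=(\tilde L,\tilde\gamma)$. The constant depends on the second pair only through upper bounds for $\|\tilde L\|_{C^{d+1}}$, $\|1/\tilde L\|_{C^0}$ and $\|\tilde\gamma\|_{C^{d-1}}$.*

### Previous results

Chen and Yang [7] treated constant $\mu$, following the method of Bal and Uhlmann [3] and using the CGO solutions of Colton and Päivärinta [8]. For variable $\mu$, the best results I know are the three theorems of Chen and de Hoop [6]. Our theorem contains all three.

- Their Theorem 4.1 is the uniqueness statement.
- Their Theorem 4.2 is (2) with the weaker norms $C^{d-1}$ and $C^{d-3}$ on the left. There $\Omega$ is convex, and $V$ is $\Omega$ with a suitably chosen neighbourhood of $\{\nu\cdot\theta=0\}$ removed. Take $\Gamma\supset\overline V\cap\partial\Omega$. Any such $V$ within which one can integrate along characteristics to $\partial\Omega$ is accessible. So is the set obtained by cutting off two arbitrarily thin caps with planes $x_1=\text{const}$.
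- Their Theorem 4.3 is the same weaker estimate on all of a convex $\Omega$, from six measurements. It follows from (2) by ignoring four of them.

As in [6], the set $\mathcal U$ depends on $\gamma$. We choose different CGO phases and polarizations from those used in the proof in [6].

Two related works use different data. Alberti [1] uses six explicit sources and several frequencies, for $\mu=1$ and nearly constant conductivity. Bonnetier, Triki and Xue [4] prove Hölder stability for the coupled Maxwell–Biot model from measurements near the boundary.

### What is new

The proof in [6] has two main parts, and we replace both.

1. In [6], $L$ is found by solving a transport equation along its characteristics. One must show that these leave $\Omega$. Stability needs higher-order estimates for the flow and its exit times, and a separate argument for six measurements, both taken from [7]. We instead **differentiate the transport equation once**. Linear algebra then gives the whole Hessian of $L/\tilde L$ in terms of its gradient, and Gronwall's inequality along any path proves all three theorems. This also allows complex $L$.

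2. In [6], the CGO solutions come from the $8\times8$ factorization of Ola and Somersalo [11], the weighted estimates of Sylvester and Uhlmann [12], and a quoted lemma that eliminates two auxiliary fields (see [5]). We obtain them directly from **the ordinary vector and scalar potentials**, using Fourier series.

Several tools are classical. Differentiating an overdetermined system until it closes is the method of prolongation. Lorenz-type gauges in inhomogeneous media go back at least to Nisbet [10]. The shifted Fourier lattice is Hähner's [9], and recovering a constraint from uniqueness for a scalar equation follows the idea of [11].

Apart from basic facts about Sobolev spaces, the only result we quote is div–curl regularity. It is used in Section 5 for the forward problem.

### Notation

Put $a=1/\mu$, $b=\omega^2\gamma$, $n=b/a$ and $\alpha=\nabla\log a$. Write $(DX)_{ik}=\partial_kX_i$. The equation in (1) is $PE=nE$, where

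$$
PX=a^{-1}\operatorname{curl}(a\operatorname{curl}X)=\nabla\operatorname{div}X-\Delta X+\alpha\times\operatorname{curl}X. \tag{3}
$$

## 2. A nondegenerate pair determines the coefficients

For a scalar function $q$ with Hessian $\nabla^2q$, the product rule applied to (3) gives

$$
P(qX)=q\,PX+(\nabla^2q)X-(\Delta q)X+M_X\nabla q, \tag{4}
$$

where the matrix $M_X$ is defined by

$$
M_Xp=(DX)^Tp-2(DX)p+(\operatorname{div}X)p+\alpha\times(p\times X). \tag{5}
$$

For two fields $E_1,E_2$, write $M_j=M_{E_j}$ and

$$
\beta=M_1^TE_2-M_2^TE_1 .
$$

Call the pair *nondegenerate* if

$$
\det(E_1,E_2,\beta)\neq0\ \text{ and }\ \beta\cdot E_1\ne0\ \text{ on }\overline\Omega,\qquad \beta\cdot\nu\ne0\ \text{ on }\Gamma. \tag{6}
$$

This is an open condition on $(E_1,E_2)$ in $C^1(\overline\Omega)$.

**Lemma 1.** *If the fields $E_1,E_2$ belonging to $(L,\gamma)$ are nondegenerate, then (2) holds.*

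*Proof.* All norms are taken over $\overline V$. Put

$$
\delta=\|\Sigma-\tilde\Sigma\|_{C^{d+1}},\qquad q=L/\tilde L,\qquad p=\nabla q,\qquad S=\nabla^2q,\qquad \lambda=\Delta q+(\tilde n-n)q,
$$

where $\tilde n=\omega^2\mu\tilde\gamma$. We have $qE_j=\tilde E_j+(\Sigma_j-\tilde\Sigma_j)/\tilde L$ and $(P-\tilde n)\tilde E_j=0$. Hence $f_j:=(P-\tilde n)(qE_j)$ satisfies $\|f_j\|_{C^{d-1}}\le C\delta$. By (4),

$$
SE_j=\lambda E_j+y_j,\qquad y_j:=f_j-M_jp\qquad(j=1,2). \tag{7}
$$

Since $S$ is symmetric, $E_2\cdot y_1=E_1\cdot y_2$. This is the transport equation

$$
\beta\cdot p=f_0,\qquad f_0:=E_2\cdot f_1-E_1\cdot f_2 . \tag{8}
$$

Taking its gradient gives

$$
S\beta=y_3,\qquad y_3:=\nabla f_0-(D\beta)^Tp. \tag{9}
$$

Use symmetry once more, in the form $\beta\cdot SE_1=E_1\cdot S\beta$. This determines $\lambda$, and then (7) and (9) determine $S$ on the basis $E_1,E_2,\beta$:

$$
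\lambda=\frac{E_1\cdot y_3-\beta\cdot y_1}{\beta\cdot E_1},\qquad
S=\big[\lambda E_1+y_1,\ \lambda E_2+y_2,\ y_3\big]\,\big[E_1,E_2,\beta\big]^{-1}.
$$

Here $E_j=\Sigma_j/L\in C^{d+1}$ and $\beta\in C^d$. The formulas therefore have the form

$$
(Dp,\lambda)=\mathcal Ap+F,\qquad \|\mathcal A\|_{C^{d-2}}\le C,\qquad \|F\|_{C^{d-2}}\le C\delta, \tag{10}
$$

where $\mathcal A(x)$ is a linear map for each $x$.

On $\partial\Omega$ we have $q=1$, so $p=(\partial_\nu q)\nu$. By (8) and (6), $|p|\le C\delta$ on $\Gamma\cap\overline V$. Join a point of $V$ to $\Gamma$ by a path in $\overline V$ of bounded length. Along it, (10) and Gronwall's inequality give $|p|\le C\delta$, and one more integration gives $|q-1|\le C\delta$.

Equation (10) also gives

$$
\|p\|_{C^{k+1}}+\|\lambda\|_{C^k}\le C\big(\|p\|_{C^k}+\delta\big),\qquad 0\le k\le d-2 .
$$

By induction, $\|q-1\|_{C^d}+\|\lambda\|_{C^{d-2}}\le C\delta$. Now (2) follows from

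$$
L-\tilde L=\tilde L\,(q-1),\qquad \tilde\gamma-\gamma=\frac{\lambda-\Delta q}{\omega^2\mu\,q}.\qquad\square
$$

It remains to find one nondegenerate pair of solutions and to perturb its boundary values.

## 3. CGO solutions from potentials

The functions $a$ and $b$ have continuous logarithms, since they have no zeros on $\mathbb R^3$. Take a cube $K=(-T,T)^3\supset\overline\Omega$. Extend $\log a|_\Omega$ and $\log b|_\Omega$ to $H^{d+5}$ functions with compact support in $K$. We use these extensions from now on. Thus $a=b=n=1$ near $\partial K$, and all powers of $a,b,n$ are defined.

For $\tau>0$ and a real unit vector $\xi\perp e_3$, put

$$
\rho=\tau e_3+i\sqrt{\tau^2+1}\;\xi,\qquad\text{so that }\rho\cdot\rho=-1 .
$$

**Lemma 2.** *There are constants $\tau_0$ and $C$, independent of $\xi$, with the following property. Let $\tau\ge\tau_0$, and let $\eta\in\mathbb C^3$ satisfy $|\eta|\le1$ and $|\rho\cdot\eta|\le1$. Then $PE=nE$ has a solution $E\in H^{d+4}(K)$ of the form*

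$$
E=e^{\rho\cdot x}a^{-1/2}(\eta+R')+\nabla\!\left[e^{\rho\cdot x}b^{-1/2}(\rho\cdot\eta+R_4)\right], \tag{11}
$$

*where $R=(R',R_4)$ satisfies $\|R\|_{C^2(\overline K)}\le C/\tau$.*

*Proof.* **Step 1: the potentials.** For $c=a,b$, write $\operatorname{div}_cX=c^{-1}\operatorname{div}(cX)$ and $\Delta_c=\operatorname{div}_c\nabla$. The operator $\Delta_c$ acts componentwise on vectors. Since $\operatorname{curl}\alpha=0$,

$$
\nabla(\alpha\cdot A)=(DA)\alpha+(D\alpha)A+\alpha\times\operatorname{curl}A .
$$

So (3) can be written as

$$
PA=\nabla\operatorname{div}_aA-\Delta_aA-(D\alpha)A. \tag{12}
$$

Suppose that $A$ and $\varphi$ solve

$$
(\Delta_a+n)A+(D\alpha)A=\varphi\nabla n,\qquad (\Delta_b+n)\varphi=-n^{-1}A\cdot\nabla n. \tag{13}
$$

Put $E=A+\nabla\varphi$, and let $g=\operatorname{div}_aA-n\varphi$ be the defect in the Lorenz gauge condition. Since $P$ annihilates gradients, (12) and the first equation in (13) give

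$$
(P-n)E=\nabla(g+n\varphi)-\varphi\nabla n-n\nabla\varphi=\nabla g. \tag{14}
$$

The second equation in (13) gives

$$
\operatorname{div}_a(nE)=n(g+n\varphi)+A\cdot\nabla n+n\Delta_b\varphi=ng .
$$

Apply $\operatorname{div}_a$ to (14) and use $\operatorname{div}_aP=0$. The result is

$$
(\Delta_a+n)g=0. \tag{15}
$$

We will solve (13) and then deduce $g=0$ from (15).

**Step 2: solving (13).** The usual Liouville substitution reads

$$
c^{1/2}(\Delta_c+n)u=(\Delta+1-Q_c)(c^{1/2}u),\qquad Q_c=1-n+c^{-1/2}\Delta c^{1/2}.
$$

For $U=(a^{1/2}A,\,b^{1/2}\varphi)$, it turns (13) into

$$
(\Delta+1)U=QU,\qquad
Q=\begin{pmatrix}Q_aI-D\alpha& n^{-1/2}\nabla n\\ -n^{-1/2}(\nabla n)^T&Q_b\end{pmatrix}.
$$

The matrix $Q$ lies in $H^{d+3}$ and has compact support in $K$. We seek $U=e^{\rho\cdot x}(U_0+R)$ with $U_0=(\eta,\rho\cdot\eta)$. With $\Lambda=\Delta+2\rho\cdot\nabla$, the equation becomes

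$$
\Lambda R=Q(U_0+R). \tag{16}
$$

The functions $e^{ik\cdot x}$ with $k\in\frac\pi T(\mathbb Z^3+\frac12e_3)$ form an orthogonal basis of $L^2(K)$. Let $X^s\subset H^s(K)$ be the space of functions whose coefficients satisfy $\sum(1+|k|^2)^s|u_k|^2<\infty$. It contains every $H^s$ function with compact support in $K$.

In this basis, $\Lambda$ is multiplication by $-|k|^2+2i\rho\cdot k$. The imaginary part $2\tau k_3$ has modulus at least $\pi\tau/T$. Hence, for every $s\ge0$,

$$
\|\Lambda^{-1}\|_{X^s\to X^s}\le \frac{T}{\pi\tau}. \tag{17}
$$

For fixed $\rho$ the multiplier grows like $|k|^2$, so $\Lambda^{-1}$ also maps $X^s$ into $X^{s+2}$.

Since $H^{d+3}(K)$ is an algebra, multiplication by $Q$ is bounded on $X^{d+3}$. Also $QU_0\in X^{d+3}$. For large $\tau$, a Neumann series therefore solves (16), with

$$
\|R\|_{C^2}\le C\|R\|_{X^{d+3}}\le C/\tau .
$$

By (16), $R\in X^{d+5}$. Thus $E=A+\nabla\varphi$ lies in $H^{d+4}(K)$ and has the form (11).

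**Step 3: the defect vanishes.** Put $h=e^{-\rho\cdot x}a^{1/2}g$. Near $\partial K$ the constant terms cancel:

$$
h=(\rho+\nabla)\cdot(\eta+R')-(\rho\cdot\eta+R_4)=(\rho+\nabla)\cdot R'-R_4 .
$$

So $h$ differs from an element of $X^2$ by a compactly supported $H^2$ function, and hence $h\in X^2$. Equation (15) says that $\Lambda h=Q_ah$. By (17), $\|h\|_{L^2}\le C\tau^{-1}\|h\|_{L^2}$, so $h=0$ for large $\tau$. Now (14) gives $PE=nE$. $\square$

## 4. A nondegenerate pair

We take one longitudinal and one transverse solution, with slightly different phases.

**Lemma 3.** *There are two solutions of the form (11) that satisfy (6).*

*Proof.* For small $\varepsilon>0$, apply Lemma 2 with

$$
\xi_1=(\cos\varepsilon)e_2+(\sin\varepsilon)e_1,\quad \eta_1=e_3/\tau,\qquad\text{and}\qquad \xi_2=e_2,\quad\eta_2=e_1 .
$$

Then $\rho_1\cdot\eta_1=1$ and $\rho_2\cdot\eta_2=0$. Put $\theta_j=e_3+i\xi_j$, so that $\theta_2=\theta$ and $\rho_j=\tau\theta_j+O(\tau^{-1})$. All $O$-terms in this proof are uniform in $x$, $\tau$ and $\varepsilon$.

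Formula (11) gives $E_j=s_j\,(v_j+O(\tau^{-1}))$, with the error measured in $C^1$, where

$$
s_1=\tau b^{-1/2}e^{\rho_1\cdot x},\quad v_1=\theta_1,\qquad s_2=a^{-1/2}e^{\rho_2\cdot x},\quad v_2=e_1+\kappa\theta_2 .
$$

Here $\kappa=\tau n^{-1/2}R_4$ is formed from the remainder of the second solution. It need not be small, but it is $O(1)$ in $C^1$.

It follows that $DE_j=\tau s_j(v_j\theta_j^T+O(\tau^{-1}))$. Since $\theta_j\cdot v_j=0$, formula (5) gives

$$
M_j^T=\tau s_j\big(v_j\theta_j^T-2\theta_jv_j^T+O(\tau^{-1})\big).
$$

Set

$$
t=\theta_1\cdot\theta_2=1-\cos\varepsilon,\qquad m=\theta_1\cdot v_2=i\sin\varepsilon+\kappa t .
$$

Then

$$
\beta=\tau s_1s_2\big(w+O(\tau^{-1})\big),\qquad w=2m\theta_2-m\theta_1-tv_2 .
$$

Using $\theta_1\cdot\theta_1=0$ and $e_1\times\theta_2=i\theta_2$, we find

$$
w\cdot v_1=mt,\qquad \det(v_1,v_2,w)=2m\det(\theta_1,e_1,\theta_2)=2imt .
$$

Since $\kappa$ is bounded and $0<t\le\varepsilon^2/2$, for small $\varepsilon$ we have

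$$
|m|\ge\varepsilon/2,\qquad w=m\big(\theta+O(\varepsilon)\big).
$$

Recall that $\theta\cdot\nu\neq0$ on the compact set $\Gamma$. We can therefore fix $\varepsilon$ so that $w\cdot v_1$ and $\det(v_1,v_2,w)$ on $\overline\Omega$, and $w\cdot\nu$ on $\Gamma$, are bounded away from zero uniformly in $\tau\ge\tau_0$. The factors $s_j$ never vanish, so (6) holds for large $\tau$. $\square$

## 5. Perturbing the sources

The last step is routine regularity for the forward problem. We use the following theorem of Amrouche and Seloula [2].

> Let $k\ge1$ and $1<r<\infty$, and let $\partial\Omega$ be of class $C^{k,1}$. Suppose that $u\in L^r(\Omega)^3$ has divergence and curl in $W^{k-1,r}$, and that either $\nu\times u=0$ on $\partial\Omega$ or $\nu\cdot u=0$ on $\partial\Omega$. Then $u\in W^{k,r}$, and
> $$\|u\|_{W^{k,r}}\le C\big(\|u\|_{L^r}+\|\operatorname{div}u\|_{W^{k-1,r}}+\|\operatorname{curl}u\|_{W^{k-1,r}}\big).$$

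**Lemma 4.** *The solution of (1) satisfies $\|E\|_{C^1(\overline\Omega)}\le C\|G\|_{\mathcal G}$. If $\partial\Omega$ is smooth, then $E\in C^{d+1}(\overline\Omega)$.*

*Proof.* Extend $G$ to a field in $H^{d+3}(\Omega)$ with norm at most $C\|G\|_{\mathcal G}$. Put $Y=a\operatorname{curl}E$. Then

$$
\operatorname{curl}E=Y/a,\qquad \operatorname{curl}Y=bE,\qquad \operatorname{div}E=-E\cdot\nabla b/b,\qquad \operatorname{div}Y=\alpha\cdot Y .
$$

The field $E-G$ has zero tangential trace, and therefore $Y-a\operatorname{curl}G$ has zero normal trace. Apply the quoted theorem to these two fields with $(k,r)=(1,2),(1,6),(2,6)$ in turn, using $H^1\subset L^6$. This gives

$$
\|(E,Y)\|_{W^{2,6}}\le C\big(\|G\|_{\mathcal G}+\|(E,Y)\|_{L^2}\big).
$$

The last term can be dropped. Otherwise there would be solutions with $\|(E,Y)\|_{L^2}=1$ and $G\to0$. By Rellich's theorem, a subsequence would converge to a nonzero solution with $G=0$, contrary to admissibility. Since $W^{2,6}\subset C^1(\overline\Omega)$, the estimate follows.

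If the boundary is smooth, continue with $r=2$, up to $k=d+2$ for both fields and then with $k=d+3$ for $E-G$. This gives $E\in H^{d+3}\subset C^{d+1}(\overline\Omega)$. $\square$

**Proof of the Theorem.** The two solutions from Lemma 3 lie in $H^{d+4}(\Omega)$, so their tangential traces lie in $\mathcal G$. Condition (6) is open in $C^1(\overline\Omega)$. By Lemma 4, it therefore holds for all sources in a neighbourhood $\mathcal U$ of these traces. For such sources, Lemma 1 gives (2). $\square$

**Remark (zeros of $L$).** Suppose the boundary is smooth. For uniqueness it is then enough that $L\neq0$ on a dense set, and the hypothesis $L=\tilde L$ on $\partial\Omega$ can be omitted.

Indeed, $\mathcal U$ does not depend on $L$. Let $G\in\mathcal U$ and $\Sigma=\tilde\Sigma$, and define $q=\tilde E_1\cdot\overline{E_1}/|E_1|^2\in C^{d+1}(\overline\Omega)$. Wherever $L\ne0$, we have $\tilde L\neq0$ and $\tilde E_j=qE_j$ for $j=1,2$. By continuity, $\tilde E_j=qE_j$ everywhere. On the boundary, $(q-1)\,\nu\times E_j=0$ for both $j$. As $E_1$ and $E_2$ are linearly independent, $q=1$ there. The proof of Lemma 1, with $f_j=0$, now gives $q\equiv1$ and $\lambda\equiv0$. Hence $\tilde\gamma=\gamma$ and $\tilde L=L$.
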